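\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{prob}{Problem}[section]
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{When is the convex relaxation of jerk-limited speed planning exact?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consolini and Locatelli introduced a convex relaxation of the discretized minimum-time speed planning problem with constant acceleration and jerk bounds, and conjectured that it is always exact. We disprove the conjecture and determine, up to an absolute constant, the parameters for which it holds. Let $h$ be the grid step, let $A/2$ and $J/2$ be the acceleration and jerk bounds, and set $\Theta=\max\{Jh/A,\,A^5/(J^3h)\}$. If the top speed is at most $\Theta/160$, the relaxation is exact for every path and every speed limit profile. If it is at least $960\,\Theta$, counterexamples exist. In particular, the relaxation is exact on all sufficiently fine grids, and on every grid when acceleration is unconstrained. We also prove that jerk constraints can be violated only at strict local minima of the sampled speed limit. Hence a conservative sampling of the speed limit makes the relaxation exact for all parameters.
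\end{abstract}

\section{Introduction}

A vehicle has to cover an assigned path in minimum time, starting and ending at rest. When only speed and acceleration are limited, taking the squared speed as the unknown gives a convex problem~\cite{Ver}. A limit on jerk, the time derivative of the acceleration, makes the feasible region nonconvex.

In~\cite{CL}, Consolini and Locatelli relaxed the discretized problem to a second-order cone program. They proved that the relaxation is exact when the speed limit profile itself satisfies the positive jerk constraints. Since thousands of random tests with constant bounds produced no failure, they conjectured that it is always exact. In this paper we settle their conjecture. It is false, but it becomes true after refining the grid, or after a small change in the way the speed limit is sampled.

\section{Problem description}

We follow the model of~\cite{CL}. Let $w(s)$ be the squared speed at arc-length position $s\in[0,s_f]$. Tangential acceleration and jerk are $w'/2$ and $w''\sqrt w/2$, and their moduli are bounded by $A/2$ and $J/2$. We allow $A=+\infty$. The limits on speed and lateral acceleration combine into $w\le\mu^+$, where $\mu^+$ is continuous and $0<\mu^+\le v_{\max}^2$.

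Take $n\ge3$ grid points $s_i=(i-1)h$, with $s_n=s_f$, and let $I=\{2,\dots,n-1\}$. Given limits $0<w_i^{\max}\le v_{\max}^2$, $i\in I$, usually $w_i^{\max}=\mu^+(s_i)$, let $\mathcal C$ be the set of vectors $w$ such that
\[
w_1=w_n=0,\qquad 0<w_i\le w_i^{\max}\ \ (i\in I),\qquad |w_{i+1}-w_i|\le Ah\ \ (1\le i<n).
\]
Set $\Delta w_i=(w_{i-1}-2w_i+w_{i+1})/(hJ)$.

\begin{prob}[Discretized speed planning]\label{P}
\[
\min_{w\in\mathcal C}\ \sum_{i\in I}\frac h{\sqrt{w_i}}\qquad\text{subject to}\qquad
-\frac h{\sqrt{w_i}}\le\Delta w_i\le\frac h{\sqrt{w_i}},\quad i\in I.
\]
\end{prob}
The left and right inequalities are the \emph{negative} and \emph{positive jerk constraints}.

\begin{prob}[Convex relaxation of~\cite{CL}]\label{R}
\[
\min_{w\in\mathcal C}\ g(w)=\sum_{i\in I}\max\Big\{\frac h{\sqrt{w_i}},\,|\Delta w_i|\Big\}.
\]
\end{prob}
Both problems are feasible and have compact sublevel sets, so both minima are attained. The two objectives agree on the feasible region of Problem~\ref{P}. The relaxation is \emph{exact} if each of its optimal solutions satisfies the jerk constraints. Such solutions are then globally optimal for Problem~\ref{P}. Conjecture~4.1 of~\cite{CL} asserts that this is always the case.

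\subsection{Main results}

\begin{itemize}
\item The conjecture is false. In an explicit instance with $n=57$, the optimal value of the relaxation is strictly smaller than that of Problem~\ref{P} (Example~\ref{ex}).
\item For all parameters, an optimal solution of the relaxation can violate a jerk constraint only at a strict local minimum of $w^{\max}$, and only by a factor smaller than two (Proposition~\ref{prop:structure}). The relaxation is always exact if $w_i^{\max}$ is the minimum of $\mu^+$ over $[s_{i-1},s_{i+1}]$ (Corollary~\ref{cor:safe}).
\item The relaxation is exact for every $n$ and every $w^{\max}$ if
\begin{equation}\label{eq:main}
v_{\max}\le\max\Big\{\frac{Jh}{2A},\ \frac{A^2}{4J},\ \frac{A^5}{160\,J^3h}\Big\}
\end{equation}
(Proposition~\ref{prop:exact}). This covers $A=+\infty$ and, for any fixed physical data, all sufficiently small $h$.
\item Condition~\eqref{eq:main} is optimal up to an absolute constant. For every $h$, $J$ and finite $A$, counterexamples exist as soon as $v_{\max}\ge960\max\{Jh/A,\,A^5/(J^3h)\}$ (Proposition~\ref{prop:sharp}).
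\end{itemize}

\subsection{Comparison with existing literature}

The closest work is~\cite{CL}, to which the relaxation and its Lagrangian description are due. It shows that negative jerk constraints are never violated and that positive ones can be violated only where the speed limit is active. The exactness condition recalled in the Introduction is its Corollary~5.1. Those proofs replace the coefficient $2$ in $\Delta w_i$ with $2+\rho$, for a small $\rho>0$. We work with the unperturbed problem, and recover these results for it in Proposition~\ref{prop:structure}. The non-exact instances in~\cite{CL} need minimum speed limits or position-dependent bounds, so they lie outside the conjecture. We are not aware of later progress on it.

Other methods for jerk-limited planning include sequential convex programming~\cite{Deb}, numerical integration~\cite{Pham}, and the sequential algorithm of~\cite{CLM}. The recent dynamic programming method of~\cite{Wang} handles general objectives and, in the nonconvex case, converges to Karush--Kuhn--Tucker (KKT) points. These methods do not certify global optimality under jerk constraints.

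Our proofs use Sturm comparison for second-order recurrences, in its classical Riccati form, and the theory of complete Bernstein functions~\cite{SSV}.

\section{A counterexample}

\begin{exam}\label{ex}\rm
Let $h=A=1$, $J=1.9$, and label the $n=57$ grid points by $i=-28,\dots,28$. Let $w^{\max}=u$, where
\[
u_i=\begin{cases}1+|i|,&|i|\le12,\\ 13.5,&|i|=13,14,\\ 28-|i|,&15\le|i|\le28.\end{cases}
\]
Then $u\in\mathcal C$. Its second difference is $2$ at $i=0$, is $-1/2$ for $12\le|i|\le15$, and vanishes elsewhere. Since $\frac12\sqrt{13.5}<J<2$, the only violated jerk constraint is at $i=0$, and $g(u)=2/J+\sum_{0<|i|<28}u_i^{-1/2}$.

Take any $w\in\mathcal C$ and set $\delta_\pm=2-w_{\pm1}\ge0$. The acceleration constraints give $w_{\pm i}\le u_i-\delta_\pm$ for $1\le i\le12$. By convexity, $w_{\pm i}^{-1/2}\ge u_i^{-1/2}+\frac12u_i^{-3/2}\delta_\pm$ for these indices. Bounding the term of index $0$ from below by $\Delta w_0$, we get
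\[
g(w)\ge g(u)+\Big(\frac12\sum_{m=2}^{13}m^{-3/2}-\frac1J\Big)(\delta_-+\delta_+)+\frac2J(1-w_0).
\]
The coefficient in parentheses exceeds $0.534-0.527>0$. Thus every optimal solution of the relaxation has $(w_{-1},w_0,w_1)=(2,1,2)$ and is infeasible for Problem~\ref{P}. Consequently, the two optimal values differ.
\end{exam}
The comparisons with $J$ are strict, so the example also works with the coefficient $2+\rho$ for all small $\rho>0$.

\section{Optimality conditions}

From now on we measure $w$ in units of $(Jh^2)^{2/3}$ and denote the rescaled limits by $u_i$. Set
\[
\phi(x)=x^{-1/2},\qquad\kappa(x)=-\phi'(x)=\tfrac12x^{-3/2},
\]
and, for a sequence $w$,
\[
v_i=\sqrt{w_i},\quad\phi_i=\phi(w_i),\quad\kappa_i=\kappa(w_i),\quad d_i=w_{i+1}-w_i,\quad a_i=d_i-d_{i-1}.
\]
The jerk constraints become $|a_i|\le\phi_i$, and $g$ becomes a multiple of $\sum_i\max\{\phi_i,|a_i|\}$. Moreover, $|d_i|\le\alpha$ and $u_i\le\bar v^2$, where
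\[
\alpha=A(J^2h)^{-1/3},\qquad\bar v=v_{\max}(Jh^2)^{-1/3}.
\]
Condition~\eqref{eq:main} reads $\bar v\le\max\{1/(2\alpha),\alpha^2/4,\alpha^5/160\}$. We will often use the identity
\begin{equation}\label{eq:breg}
\phi_i-\phi_{i+1}-\kappa_{i+1}d_i=v_i(\phi_i-\phi_{i+1})^2\Big(1+\frac{v_i}{2v_{i+1}}\Big)\ge0.
\end{equation}

Write the relaxation as the minimization of $\sum t_i$ subject to $t_i\ge\pm a_i$, $t_i\ge\phi_i$ and $w\in\mathcal C$. Slater's condition holds. The multipliers of the three constraints on $t_i$ sum to one, and those of $t_i\ge a_i$ and $t_i\ge-a_i$ cannot both be positive. Call $p_i$ the difference of the latter two. Then $w\in\mathcal C$ is optimal if and only if there are $p_i\in[-1,1]$, with $p_1=p_n=0$, and real numbers $\nu_i$ and $\mu_i\ge0$ such that, with
\[
q_i=1-|p_i|,\qquad G_i=p_i-p_{i+1}+\nu_i,
\]
the following conditions hold:
\begin{gather}
p_i>0\Rightarrow a_i\ge\phi_i,\qquad p_i<0\Rightarrow a_i\le-\phi_i,\qquad q_i>0\Rightarrow|a_i|\le\phi_i,\label{K1}\\
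\nu_i>0\Rightarrow d_i=\alpha,\qquad\nu_i<0\Rightarrow d_i=-\alpha,\qquad\mu_i>0\Rightarrow w_i=u_i,\label{K2}\\
G_i=G_{i-1}-q_i\kappa_i+\mu_i,\qquad i\in I.\label{K3}
\end{gather}
If $\alpha=+\infty$, then $\nu=0$. Reversing the path preserves these conditions, with $d$, $\nu$ and $G$ changing sign.

A positive jerk constraint can be violated only where $p_i=1$. Our plan is to follow the multipliers forward from such a point. Section~\ref{sec:pos} gives a lower bound for $G_i$ at the end of the run of positive multipliers. Section~\ref{sec:neg} gives an upper bound at the start of a run of negative ones. Section~\ref{sec:exact} compares the two.

\section{Results on negative jerk arcs}\label{sec:neg}

In this section $w$ is an optimal solution of the relaxation. The first lemma is the unperturbed version of Proposition~5.1 in~\cite{CL}.

\begin{lem}\label{lem:neg}
For all $i\in I$, we have $p_i>-1$ and $a_i\ge-\phi_i$.
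\end{lem}
\begin{proof}
Suppose that $i$ is the last index with $p_i=-1$. Then $d_i<d_{i-1}$, so $\nu_i\le0\le\nu_{i-1}$ and $G_i<0\le G_{i-1}$. This contradicts~\eqref{K3}, since $q_i=0$. The second claim follows from~\eqref{K1}.
\end{proof}

Throughout the paper, $\lambda=0.27$. Note that $(1+\lambda)^2\le6\lambda$.

\begin{lem}\label{lem:tail}
Let $l\in I$ satisfy $p_l\le0$ and $\nu_l\le0$, and set $d=d_{l-1}$, $v=v_l$. If $G_l\ge1/z$ for some $z>0$, then:
\begin{itemize}
\item[(i)] $z>dv$;
\item[(ii)] if $dv\ge1$, then $z(z-dv+\lambda)>v^3+\lambda$;
\item[(iii)] if $x=w_l+d-\phi_l>0$, then $z>1+1/(1+\kappa(x))$.
\end{itemize}
\end{lem}
\begin{proof}
Define $\hat w_{l-1}=w_{l-1}$, $\hat w_l=w_l$ and $\hat w_{i+1}=2\hat w_i-\hat w_{i-1}-\phi(\hat w_i)$, stopping at the first index $N>l$ with $\hat w_N\le0$. Hats will denote quantities computed from $\hat w$. Lemma~\ref{lem:neg} and induction give $w_i\ge\hat w_i$ and $d_{i-1}\ge\hat d_{i-1}$. Since $w_n=0$, the index $N$ exists and $N\le n$. Define
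\[
Y_N=0,\qquad Y_{N-1}=1,\qquad Y_{i-1}=(2+\hat\kappa_i)Y_i-Y_{i+1}\quad(l<i<N).
\]
For $l\le i<N$, both $Y_i$ and $\gamma_i=Y_i-Y_{i+1}$ are positive. The ratios $\ell_i=Y_i/\gamma_i$ satisfy
\begin{equation}\label{eq:ell}
\ell_{N-1}=1,\qquad\frac1{\ell_i-1}=\frac1{\ell_{i+1}}+\hat\kappa_{i+1}\quad(l\le i<N-1).
\end{equation}

We first show that $z>\ell_l$. Otherwise, the conditions $p_i\le0$, $\nu_i\le0$, $G_i\ge q_i/\ell_i$ hold at $i=l$. Whenever they hold, $G_i>0$, $p_{i+1}\le p_i-G_i<0$, and
\[
q_{i+1}\le q_i-G_i\le(\ell_i-1)G_i.
\]
If $i<N-1$, then $a_{i+1}<0$, so $d_{i+1}<\alpha$ and $\nu_{i+1}\le0$. Also $G_{i+1}\ge q_{i+1}/\ell_{i+1}$, by~\eqref{K3}, \eqref{eq:ell} and $\kappa_{i+1}\le\hat\kappa_{i+1}$. The conditions therefore propagate to $i=N-1$. There they give $p_N\le-1$, which is impossible.

It remains to prove that $\ell_l>dv$, that $\ell_l$ satisfies the inequality in (ii), and that $\ell_l\ge1+1/(1+\kappa(x))$ in (iii). The last bound follows from~\eqref{eq:ell}. For the others, set
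\[
K_i=Y_i\hat\phi_i-\gamma_i\hat d_{i-1},\qquad
H_i=\gamma_i^2\hat w_i+\gamma_iY_i(\hat d_{i-1}-\lambda\hat\phi_i)-Y_i^2\hat\phi_i.
\]
Let $B_i\ge0$ be the quantity~\eqref{eq:breg} for $\hat w$. Substituting $Y_i=Y_{i+1}+\gamma_i$, $\gamma_{i+1}=\gamma_i-\hat\kappa_{i+1}Y_{i+1}$ and $\hat d_{i-1}=\hat d_i+\hat\phi_i$, we find, for $l\le i<N-1$,
\begin{align*}
K_{i+1}-K_i&=-B_iY_{i+1},\\
H_{i+1}-H_i&=\lambda\hat\phi_i\gamma_i^2+(1+\lambda)(\hat\phi_i-\hat\phi_{i+1})\gamma_iY_{i+1}
+\Big(B_i+\frac{1+2\lambda}4\hat\phi_{i+1}^4\Big)Y_{i+1}^2.
\end{align*}
Since $K_{N-1}=-\hat d_{N-1}>0$, we have $K_l>0$, that is, $\ell_l>dv$.

If $\hat d_i\ge0$, then $H_{i+1}-H_i\ge\lambda\hat\phi_i\gamma_i^2$. If $\hat d_i<0$, then~\eqref{eq:breg} gives $\hat\phi_iB_i\ge\frac32(\hat\phi_i-\hat\phi_{i+1})^2$. The quadratic form $H_{i+1}-H_i$ is then nonnegative, because $(1+\lambda)^2\le6\lambda$. Hence $H_i\le H_{N-1}=\hat w_N-\lambda\hat\phi_{N-1}<0$ for all $i$.

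If $dv\ge1$, then $\hat d_l\ge0$, so $l+1<N$ and $H_l+\lambda\phi_l\gamma_l^2<0$. Multiplying by $v/\gamma_l^2$ gives $\ell_l(\ell_l-dv+\lambda)>v^3+\lambda$. As $z>\ell_l>dv$, claim (ii) follows.
\end{proof}

\section{Results on positive jerk arcs}\label{sec:pos}

A \emph{free arc} is an infinite sequence $(w_i)_{i\ge0}$ such that
\[
w_0>0,\qquad d_0\ge\phi_0/2,\qquad d_i=d_{i-1}+\phi_i\quad(i\ge1).
\]
In this section $w$ denotes a free arc. Both $w_i$ and $d_i$ increase, and $w_i\to\infty$. We associate with $w$ the Riccati recursion
\begin{equation}\label{eq:z}
z_0=0,\qquad\frac1{z_i}=\frac1{1+z_{i-1}}-\kappa_i\quad(i\ge1).
\end{equation}

\subsection{Positivity of the Riccati recursion}

The key fact is that the right-hand side of~\eqref{eq:z} always remains positive. To prove it, we interpolate the arc by analytic functions.

Let $\B$ be the class of complete Bernstein functions. These are the nonnegative functions on $(0,\infty)$ that extend holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part in the upper half-plane. We use the following facts from~\cite[Chapters 6 and 7]{SSV}.
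\begin{itemize}
\item $\B$ is a convex cone, closed under composition and finite pointwise limits. It contains $1$, $x$ and $\sqrt x$. Its elements are nondecreasing and concave.
\item If $F\in\B$ and $F(0+)>0$, then $1/F(x)=c+\int_{(0,\infty)}(x+b^2)^{-1}d\sigma(b)$ for some $c\ge0$ and some nonnegative measure $\sigma$.
\end{itemize}

\begin{lem}\label{lem:E}
For $b>0$, set $e(s)=1/(s^2+b^2)$ and
\[
E_b(s)=\frac{\pi\coth\pi b}{2b}\,s+\sum_{m\ge1}m\,[e(s+m)-e(m)].
\]
Then $x\mapsto E_b(\sqrt x)$ belongs to $\B$. Moreover, $E_b(0)=0$, $E_b(1)=1/(2b^2)$, and $E_b(s+1)-2E_b(s)+E_b(s-1)=e(s)$ for $s\ge1$.
\end{lem}
\begin{proof}
We have $|e'(s)|\le2/m^3$ when $\operatorname{Re}s\ge m$. So $E_b$ is holomorphic for $\operatorname{Re}s>0$, continuous up to the imaginary axis, and $|E_b(s)|\le C_b|s|$. Recall that
\[
\sum_{m\ge1}\frac{x^2}{m^2+x^2}=\frac{\psi(x)-1}2,\qquad\psi(x)=\pi x\coth\pi x.
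\]
This formula and summation by parts give $E_b(1)$ and the difference equation. For $t\ge0$, partial fractions give
\[
m\operatorname{Im}e(m+\ii t)=-\frac1{2b}\Big[\frac{(b+t)^2}{m^2+(b+t)^2}-\frac{(b-t)^2}{m^2+(b-t)^2}\Big].
\]
Since $|\psi'|\le\pi$ on the real line,
\[
\operatorname{Im}E_b(\ii t)=\frac{2\pi t\coth\pi b-\psi(b+t)+\psi(b-t)}{4b}\ge\frac{\pi t}{2b}(\coth\pi b-1)\ge0.
\]
The harmonic function $\operatorname{Im}E_b$ vanishes on the positive real axis and grows at most linearly. By the Phragm\'en--Lindel\"of principle, it is nonnegative in the first quadrant. The Cauchy--Riemann equations then give $E_b'\ge0$, hence $E_b\ge0$, on $(0,\infty)$. Therefore $E_b(\sqrt x)\in\B$.
\end{proof}

\begin{prop}\label{prop:pos}
For every free arc, $0<z_i<\infty$ for all $i\ge1$.
\end{prop}
\begin{proof}
Suppose that $W(s)=F(s^2)$, with $F\in\B$ and $W(0)=F(0+)=w_0$. Since $\sqrt F\in\B$, we can write
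\[
\phi(W(s))=c+\int\frac{d\sigma(b)}{s^2+b^2},\qquad c+\int b^{-2}d\sigma(b)=\phi_0.
\]
Define
\[
\widetilde W(s)=w_0+\Big(d_0-\frac{\phi_0}2\Big)s+\frac c2s^2+\int E_b(s)\,d\sigma(b).
\]
By monotonicity and concavity, $E_b(\sqrt x)\le\max\{1,x\}/(2b^2)$, so the integral converges and tends to zero as $s\to0$. As $d_0\ge\phi_0/2$, Lemma~\ref{lem:E} shows that $\widetilde W(\sqrt x)\in\B$. It also gives $\widetilde W(0)=w_0$, $\widetilde W(1)=w_1$, and
\begin{equation}\label{eq:W}
\widetilde W(s+1)-2\widetilde W(s)+\widetilde W(s-1)=\phi(W(s)),\qquad s\ge1.
\end{equation}

Start from $W_0\equiv w_0$ and set $W_{k+1}=\widetilde W_k$. By induction, $W_k(i)=w_i$ for $0\le i\le k$. Concavity of $W_k(\sqrt x)$ yields, for $1\le i<k$,
\[
\frac{2i}{2i+1}\,d_i\le W_k'(i)\le\frac{2i}{2i-1}\,d_{i-1}.
\]
Hence $y_i=\liminf_kW_k'(i)$ is finite and positive for $i\ge1$. Set $y_0=0$. Differentiate~\eqref{eq:W} at $s=i\ge2$. For $i=1$, differentiate at $s>1$, discard the nonnegative term $\widetilde W'(s-1)$, and let $s\downarrow1$. Taking lower limits in $k$, we obtain
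\[
y_{i+1}+y_{i-1}+\kappa_iy_i\le2y_i,\qquad i\ge1.
\]
The sequence $y$ is positive for $i\ge1$ and strictly concave, so it is strictly increasing. Finally, we check by induction that $0\le z_i\le y_i/(y_{i+1}-y_i)$. This holds for $i=0$, and if it holds for $i-1$, then
\[
\frac1{1+z_{i-1}}-\kappa_i\ge\frac{y_i-y_{i-1}}{y_i}-\kappa_i\ge\frac{y_{i+1}-y_i}{y_i}>0.
\]
\end{proof}

\subsection{Estimates along a free arc}

We now turn positivity into upper bounds for $z_i$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:num}
\begin{aligned}
w_1&\ge w_0+\tfrac12\phi_0\ge3\cdot16^{-1/3}>1.19,\\
w_1+d_0&\ge w_0+\phi_0\ge3\cdot4^{-1/3}>1.889,\\
w_2&\ge(\tfrac13w_1+\phi_1)+(\tfrac23w_0+\tfrac56\phi_0)\ge3\cdot12^{-1/3}+\tfrac12\,25^{1/3}>2.77.
\end{aligned}
\end{equation}
Also, $d_0\ge\phi_0/2$ means that $w_1\ge d_0+1/(4d_0^2)$.

\begin{lem}\label{lem:steep}
If $d_0\ge\phi_0$ or $d_0\ge5/4$, then $z_i\le d_{i-1}v_i$ for all $i\ge1$.
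\end{lem}
\begin{proof}
If $1+z_i\le d_iv_i$, then $1/z_{i+1}\ge\phi_i/d_i-\kappa_{i+1}\ge\phi_{i+1}/d_i$ by~\eqref{eq:breg}. So $z_{i+1}\le d_iv_{i+1}$, or equivalently $1+z_{i+1}\le d_{i+1}v_{i+1}$. If $d_0\ge\phi_0$, the induction starts at $i=0$. If $d_0\ge5/4$, then $w_1\ge1.41$ and $d_0/z_1=d_0(1-\kappa_1)>0.87>\phi_1$, so it starts at $i=1$.
\end{proof}

\begin{lem}\label{lem:barrier}
If $c>0$ and $d_i^2\le\frac83cv_i$, then
\[
\frac1{d_iv_i+c}-\kappa_{i+1}\le\frac1{d_iv_{i+1}+c}.
\]
\end{lem}
\begin{proof}
Write $d=d_i$, $v=v_i$, $V=v_{i+1}$ and $S=V+v$, so that $V-v=d/S$. Clearing denominators, the claim becomes $d^3V(2V+v)/S^2\le cdS+c^2$. As $4vV\le S^2$, the left-hand side is at most
\[
\frac23cd(2V+v)=cdS+\frac{cd^2}{3S}\le cdS+\frac49c^2.
\]
\end{proof}

\begin{lem}\label{lem:upper}
If $d_0<5/4$, then $d_i^2\le4v_i$ and $z_i\le d_{i-1}v_i+\frac32$ for all $i\ge1$.
\end{lem}
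\begin{proof}
The function $\chi(x)=2x^{1/4}-x^{-1/2}$ is increasing and concave, with $\chi(1.19)>1.03$ and $\chi(1.41)>1.25$. Since $w_1>1.19$ and $w_1\ge d_0+0.16$, we get $\chi(w_1)\ge\min\{w_1-0.16,1.25\}\ge d_0$. This is $d_1^2\le4v_1$.

Assume that $d^2\le4v$, with the notation of the previous proof and $i\ge1$. If $d^2\le2V$, then $d_{i+1}\le(\sqrt2+2.77^{-3/4})\sqrt V<2\sqrt V$. If $d^2>2V$, then
\[
4V-d_{i+1}^2\ge4V-4v-\frac{2d}V-\frac1{V^2}=\frac{2d^2}{VS^2}-\frac1{V^2}\ge0.
\]
This proves the first claim.

Set $R_i=d_{i-1}v_i+\frac32$ and $\delta_i=1/R_i-1/z_i$, and suppose that $\delta_i>0$ for some $i\ge1$. Since $1+R_i=d_iv_i+\frac32$, Lemma~\ref{lem:barrier} with $c=\frac32$ gives
\[
\delta_{i+1}\ge\frac1{1+R_i}-\frac1{1+z_i}\ge\frac{\delta_i}{(1+1/R_i)^2}\ge\delta_i\,\frac{d_{i-1}^2}{d_i^2}.
\]
From that index on, $\delta_id_{i-1}^2$ is positive and nondecreasing. But $z_i>0$ by Proposition~\ref{prop:pos}, so $\delta_id_{i-1}^2\le d_{i-1}/v_i\le2/\sqrt{v_i}\to0$, a contradiction.
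\end{proof}

\begin{lem}\label{lem:compare}
If $d_0<5/4$, then
\begin{gather}
w_1+d_0-\phi_1>0,\qquad z_1<1+\frac1{1+\kappa(w_1+d_0-\phi_1)},\label{eq:j1}\\
z_j(z_j-d_{j-1}v_j+\lambda)\le v_j^3+\lambda,\qquad j\ge2.\label{eq:j2}
\end{gather}
\end{lem}
\begin{proof}
By~\eqref{eq:num}, $z_1=1/(1-\kappa_1)<1.63$ and $w_1+d_0-\phi_1>0.97$. The upper bound in~\eqref{eq:j1} therefore exceeds $1.65$.

\emph{The case $j=2$.} The claim is $\Psi(w_1,w_2)\le0$, where
\[
\Psi(x,y)=Z-(y-x)\sqrt y+\lambda-\frac{y^{3/2}+\lambda}Z,\qquad
\frac1Z=\frac{1-\kappa(x)}{2-\kappa(x)}-\kappa(y).
\]
On $1.19\le x\le1.75$, $y\ge2.77$, the function $1/Z$ is positive, concave in $x$ and increasing in $y$. So $\Psi$ is convex in $x$ and decreasing in $y$. Direct evaluation gives $\Psi(1.19,2.77)<-0.015$ and $\Psi(1.75,2.77)<-0.02$, which settles $w_1\le1.75$.

If $w_1\ge1.75$, we use $d_1\ge\frac32\phi_1$. It gives $d_1v_2\ge\frac32$ and $w_2\ge w_1+\frac32\phi_1>2.883$. Hence $v_2^3>4.89$ and $z_2<2.965$. Then~\eqref{eq:j2} follows from $2.965\cdot1.735<5.16$.

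\emph{The case $j\ge3$.} Write $x=w_{j-1}$ and $d=d_{j-1}$. By Lemma~\ref{lem:upper}, it suffices to prove $1.77(dv_j+1.5)\le v_j^3+0.27$, that is,
\begin{equation}\label{eq:j3}
0.77\,d+2.385\,(x+d)^{-1/2}\le x.
\end{equation}
For $x\ge2.77$, the left-hand side increases with $d\ge0$. If $j=3$, then $d=w_2-w_1+\phi_2\le x-0.589$. So it is enough that $2.385(2x-0.589)^{-1/2}\le0.23x+0.453$. At $x=2.77$ the two sides are below $1.08$ and above $1.09$, respectively, and the inequality persists for larger $x$. If $j\ge4$, then $x\ge w_3\ge w_2+\frac52\phi_2>4$ and $d\le2x^{1/4}$. The left-hand side of~\eqref{eq:j3} is then at most $1.54x^{1/4}+1.2<x$.
\end{proof}

\section{Exactness conditions for the convex relaxation}\label{sec:exact}

We return to an optimal solution $w$ of the relaxation and its multipliers.

\begin{lem}\label{lem:main}
If $p_r=1$ and $d_r\ge\phi_r/2$, then $d_r<\phi_r$ and $\bar v>\max\{\alpha^2/4,\alpha^5/160\}$.
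\end{lem}
\begin{proof}
Let $r'\ge r$ be the last index such that $p_{r'}=1$ and $p_r,\dots,p_{r'}>0$. If $r'>r$, then $d_{r'}>\phi_{r'}$ by~\eqref{K1}. So it suffices to prove the lemma for $r'$, and we shift the indices so that $r'=0$.

Let $j\ge1$ be the first index with $p_j\le0$. For $0<i<j$ we have $0<p_i<1$, hence $a_i=\phi_i$. Thus $w_0,\dots,w_j$ are the first terms of a free arc, and $j$ is not the end of the path. Let $z_i$ be given by~\eqref{eq:z} for this arc.

The slopes $d_0,\dots,d_{j-1}$ are positive and strictly increasing. So $\nu_i=0$ for $0\le i<j-1$, and $\nu_{j-1}\ge0$. Set $Q_0=0$ and
\[
Q_i=G_0+\dots+G_{i-1}=1-p_i+\nu_{i-1},\qquad1\le i\le j.
\]
Then $Q_i>0$ and $Q_i\ge q_i$ for these indices, and $Q_j\ge1$. If $Q_{i-1}\le z_{i-1}G_{i-1}$, which is true for $i=1$, then $Q_i\le(1+z_{i-1})G_{i-1}$. By~\eqref{K3}, it follows that $G_i\ge G_{i-1}-\kappa_iQ_i\ge Q_i/z_i$. By induction,
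\begin{equation}\label{eq:Gj}
G_j\ge1/z_j.
\end{equation}

Let $l\ge j$ be the first index with $\nu_l\le0$. It exists and is interior, because the last slope of $w$ is negative. If $l>j$, then $d_j=\dots=d_{l-1}=\alpha$, so $a_l\le0$ and $p_l\le0$. In that case~\eqref{K3} and~\eqref{eq:breg} give
\begin{equation}\label{eq:Gl}
G_l\ge\frac1{z_j}-\sum_{i=j+1}^l\kappa_i\ge\frac1{z_j}-\frac{\phi_j-\phi_l}\alpha.
\end{equation}
Whether $l=j$ or $l>j$, the index $l$ satisfies the sign assumptions of Lemma~\ref{lem:tail}.

Suppose that $d_0\ge\phi_0$ or $d_0\ge5/4$. By Lemma~\ref{lem:steep}, $z_j\le d_{j-1}v_j\le\alpha v_j$. Then~\eqref{eq:Gj} or~\eqref{eq:Gl} gives $G_l\ge1/(d_{l-1}v_l)$, contradicting Lemma~\ref{lem:tail}(i). Hence $d_0<\phi_0$ and $d_0<5/4$.

Suppose next that $l=j$, and apply Lemma~\ref{lem:tail} with $z=z_j$. If $j=1$, part (iii) contradicts~\eqref{eq:j1}. If $j\ge2$, then $d_{j-1}v_j\ge1$, and part (ii) contradicts~\eqref{eq:j2}.

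Therefore $l>j$, and in particular $\alpha$ is finite. By Lemma~\ref{lem:neg}, $q_j>0$, so $\alpha=d_j\le d_{j-1}+\phi_j$. Lemma~\ref{lem:upper} now gives
\[
\bar v\ge v_l>v_j\ge\frac{\alpha^2}4,\qquad
\frac1{z_j}\ge\frac1{\alpha v_j+3/2}\ge\frac{\phi_j}\alpha-\frac{24}{\alpha^6}.
\]
Finally, suppose that $\bar v\le\alpha^5/160$. Then $\alpha^3\ge40$, $\alpha v_l\ge10$, and $\zeta=24v_l/\alpha^5\le0.15$. By~\eqref{eq:Gl}, $G_l\ge1/z$ with $z=\alpha v_l/(1-\zeta)$. But
\[
\frac{z(z-\alpha v_l+\lambda)}{v_l^3}=\frac{24}{\alpha^3(1-\zeta)^2}+\frac{\lambda\alpha}{v_l^2(1-\zeta)}
\le\frac{24}{40\cdot0.85^2}+\frac{16\cdot0.27}{40\cdot0.85}<1,
\]
which contradicts Lemma~\ref{lem:tail}(ii).
\end{proof}

The next four statements are in the original units, while their proofs use the rescaled ones.

\begin{prop}\label{prop:structure}
Let $w$ be an optimal solution of Problem~\ref{R}. Then $w$ satisfies all negative jerk constraints. If it violates the positive jerk constraint at $r$, then $3\le r\le n-2$,
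\[
w_r=w_r^{\max}<\min\{w_{r-1},w_{r+1}\},\qquad\text{and}\qquad\Delta w_r<\frac{2h}{\sqrt{w_r}}.
\]
\end{prop}
\begin{proof}
The first claim is Lemma~\ref{lem:neg}. If $a_r>\phi_r$, then $p_r=1$. Lemma~\ref{lem:main}, applied in both directions along the path, gives $d_r<\phi_r$ and $-d_{r-1}<\phi_r$. These two numbers sum to $a_r>\phi_r$. So both are positive, and $a_r<2\phi_r$. In particular, $r\pm1\in I$.

If $p_{r+1}=1$, then $d_{r+1}>\phi_{r+1}$, contradicting Lemma~\ref{lem:main}. Hence $G_r=1-p_{r+1}+\nu_r>0$. By symmetry, $G_{r-1}<0$. Now~\eqref{K3} gives $\mu_r>0$, so $w_r=u_r$.
\end{proof}

\begin{cor}\label{cor:safe}
The relaxation is exact, for all $h$, $A$ and $J$, if no $r\in\{3,\dots,n-2\}$ satisfies $w_r^{\max}<\min\{w_{r-1}^{\max},w_{r+1}^{\max}\}$. In particular, it is exact for every path if
\[
w_i^{\max}=\min_{s\in[s_{i-1},s_{i+1}]}\mu^+(s),\qquad i\in I.
\]
\end{cor}
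\begin{proof}
The first claim follows from Proposition~\ref{prop:structure}. For the second, a point where the minimum defining $w_r^{\max}$ is attained also lies in the interval defining $w_{r-1}^{\max}$ or in the one defining $w_{r+1}^{\max}$.
\end{proof}

This sampling also guarantees that the piecewise linear interpolant of $w$ respects the speed limit between grid points. The first claim of the corollary covers the piecewise constant profiles tested in~\cite{CL}.

\begin{prop}\label{prop:exact}
If~\eqref{eq:main} holds, the relaxation is exact for every $n$ and every $w^{\max}$ with $0<w_i^{\max}\le v_{\max}^2$.
\end{prop}
\begin{proof}
Suppose that an optimal solution has $a_r>\phi_r$. Then $2\alpha\ge a_r>1/\bar v$, so $\bar v>1/(2\alpha)$. Moreover, $p_r=1$ and, reversing the path if necessary, $d_r\ge\phi_r/2$. Lemma~\ref{lem:main} gives $\bar v>\max\{\alpha^2/4,\alpha^5/160\}$. Thus~\eqref{eq:main} fails.
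\end{proof}

\begin{cor}
If $A=+\infty$, the relaxation is always exact. If $A$ is finite, it is exact for every path whenever $h\le A^5/(160J^3v_{\max})$.
\end{cor}

For instance, with limits of $10\,\mathrm{m/s}$, $2\,\mathrm{m/s^2}$ and $1\,\mathrm{m/s^3}$, any step $h\le8\,\mathrm{cm}$ is sufficient.

\section{Counterexamples for general parameters}

We now show that the dependence on $h$, $A$ and $J$ in~\eqref{eq:main} cannot be improved. As in Example~\ref{ex}, the speed limit has a sharp minimum between two long stretches of maximum acceleration.

\begin{prop}\label{prop:sharp}
Let $h,A,J\in(0,\infty)$ and $v_{\max}\ge960\max\{Jh/A,\,A^5/(J^3h)\}$. There are $n$ and limits $0<w_i^{\max}\le v_{\max}^2$ for which the optimal value of Problem~\ref{R} is strictly smaller than that of Problem~\ref{P}.
\end{prop}
\begin{proof}
In rescaled units, set $\beta=\max\{4\alpha^2,1/\alpha\}$ and $M=\alpha\beta^2=\max\{16\alpha^5,1/\alpha\}$. Then $\alpha\beta\ge1$, $M\ge\beta$ and $\bar v\ge60M$. We construct a profile with $w_{-i}=w_i$, and take $u=w$.

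\emph{The initial arc.} Consider free arcs with $v_0\ge\beta$ and $d_0=\frac34\phi_0<\alpha$. Whenever $d_k\le\alpha$,
\begin{equation}\label{eq:growth}
v_{k+1}-v_0\le\frac12\sum_{i=0}^kd_i\phi_i\le\frac\alpha2\cdot\frac43d_k\le\frac\beta6.
\end{equation}
For $v_0=\beta$, there is therefore a first index $k\ge1$ with $d_k\ge\alpha$. By~\eqref{eq:growth}, $\alpha>d_{k-1}\ge(k-\frac14)/(\frac76\beta)$, so $k+\frac34\le\frac{13}6\alpha\beta$. For every $v_0$ we have $d_k\le(k+\frac34)/v_0$. By continuity, some $v_0\in[\beta,\frac{13}6\beta]$ gives $d_k=\alpha$. Use this arc for $w_0,\dots,w_j$, where $j=k+1$. Then $v_j\le\frac73\beta$.

We have $1+z_0=d_0v_0+\frac14$, and $d_i^2\le\frac23v_i$ for $i\le k$. Lemma~\ref{lem:barrier} with $c=\frac14$, Proposition~\ref{prop:pos} and induction give $z_j\ge\alpha v_j+\frac14$.

\emph{The stretch of maximum acceleration.} Continue with slope $\alpha$ up to the first index $l$ with $v_l\ge53M$. Each step increases $v_i$ by at most $\alpha/(2\beta)\le1/(8\alpha)\le\beta/8$. Hence
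\[
v_{j+1}\le2.5\beta,\qquad z_j\ge\alpha v_{j+1}+\tfrac18,\qquad v_{j+1}(8\alpha v_{j+1}+1)\le v_l\le53.2M.
\]
By convexity of $\phi$,
\begin{equation}\label{eq:sum}
\sum_{i=j+1}^l\kappa_i\ge\frac{\phi_{j+1}-\phi_l}\alpha\ge\frac8{8\alpha v_{j+1}+1}\ge\frac1{z_j}.
\end{equation}

\emph{The return to rest.} Reduce the slope to zero in $\lceil60M\alpha\rceil$ equal steps. This raises $w$ by at most $30M\alpha^2\le7.5M^2$, so $v_i\le60M$ everywhere. Then descend to zero with a constant slope of modulus at most $\min\{\alpha,1/(60M)\}$. For $i\ge j$ we have $|a_i|\le1/(60M)\le\phi_i$. The only violated jerk constraint is at $0$, where $a_0=\frac32\phi_0$.

\emph{Optimality.} Define $Q_0=0$, $Q_j=1$ and $Q_{i+1}=Q_i(1+1/z_i)$ for $1\le i<j$. Set $p_i=1-Q_i$ for $0\le i\le j$, and $p_i=0$ for $i>j$. Set $\nu_i=0$ for $0\le i<j$, and
\[
\nu_i=\max\Big\{0,\ \frac1{z_j}-\sum_{m=j+1}^i\kappa_m\Big\},\qquad i\ge j.
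\]
By~\eqref{eq:sum}, $\nu_i>0$ only if $j\le i<l$, where $d_i=\alpha$. Extend by $p_{-i}=p_i$ and $\nu_{-i-1}=-\nu_i$. Condition~\eqref{K3} holds with $\mu_i=0$ for $0<|i|\le j$, by~\eqref{eq:z}. It holds with some $\mu_i\ge0$ for $|i|>j$, and with $\mu_0=2Q_1>0$. Conditions~\eqref{K1} and~\eqref{K2} hold by construction, so $w$ is optimal for the relaxation.

Any optimal solution minimizes the Lagrangian associated with these multipliers and satisfies complementarity. The Lagrangian is separable, and strictly convex in each $w_i$ with $i\ne0$, because $q_i>0$. Also, $\mu_0>0$ forces $w_0=u_0$. So $w$ is the only optimal solution. Since it is infeasible for Problem~\ref{P}, the two optimal values differ.
\end{proof}

\section{Conclusions and future research}

The relaxation of~\cite{CL} is not always exact. It can fail only when the acceleration bound is finite and the sampled speed limit has a strict local minimum. The largest top speed that guarantees exactness has order $\max\{Jh/A,\,A^5/(J^3h)\}$. On a fine enough grid, or with the conservative sampling of Corollary~\ref{cor:safe}, one convex program therefore returns a globally time-optimal solution of the discretized problem.

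We have not optimized the constants $1/160$ and $960$, and we have not treated the continuous problem. It also remains to find an efficient global method for the instances in which the relaxation fails, and to see which of these results extend to robotic manipulators.

\begin{thebibliography}{9}

\bibitem{CL}
L.~Consolini and M.~Locatelli.
Is time-optimal speed planning under jerk constraints a convex problem?
\emph{Automatica}, 169:111864, 2024. Statement numbers refer to arXiv:2310.07583.

\bibitem{CLM}
L.~Consolini, M.~Locatelli, and A.~Minari.
A sequential algorithm for jerk limited speed planning.
\emph{IEEE Transactions on Automation Science and Engineering}, doi:10.1109/TASE.2021.3111758.

\bibitem{Deb}
F.~Debrouwere, W.~Van Loock, G.~Pipeleers, Q.~Tran Dinh, M.~Diehl, J.~De Schutter, and J.~Swevers.
Time-optimal path following for robots with convex-concave constraints using sequential convex programming.
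\emph{IEEE Transactions on Robotics}, 29(6):1485--1495, 2013.

\bibitem{Pham}
H.~Pham and Q.-C.~Pham.
On the structure of the time-optimal path parameterization problem with third-order constraints.
In \emph{IEEE International Conference on Robotics and Automation}, 2017. arXiv:1609.05307.

\bibitem{SSV}
R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek.
\emph{Bernstein Functions: Theory and Applications}. De Gruyter, second edition, 2012.

\bibitem{Ver}
D.~Verscheure, B.~Demeulenaere, J.~Swevers, J.~De Schutter, and M.~Diehl.
Time-optimal path tracking for robots: a convex optimization approach.
\emph{IEEE Transactions on Automatic Control}, 54(10):2318--2327, 2009.

\bibitem{Wang}
Y.~Wang, J.~Yan, C.~Hu, and Z.~Li.
Reachability-augmented dual dynamic programming for optimal path parameterization.
arXiv:2605.19089, 2026.

\end{thebibliography}

\end{document}
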